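\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\ZG}{\mathbb ZG}
\newcommand{\NK}{\mathrm{NK}_1}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\tr}{\operatorname{tr}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[equation]{Definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{question}[equation]{Question}

\begin{document}

\title[Parry's question by way of powers]{Finite group extensions of shifts of finite type: Parry's question by way of powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a finite group with $\NK(\ZG)\neq0$. We give a short proof that every mixing $G$-extension of a shift of finite type is eventually conjugate to infinitely many pairwise nonconjugate $G$-extensions of the same shift, all with the same periodic data. The theorem was stated by Boyle and Schmieding, whose corrected argument requires a certain stabilizer group to vanish. No such hypothesis is needed here. The extensions are given by one explicit matrix formula, and they are told apart by their powers.
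\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

By the theorem of Liv\v sic \cite{Liv}, a real H\"older function on a mixing shift of finite type (SFT) is determined up to a coboundary by its weights on periodic orbits. A dynamical zeta function retains less information: it counts the orbits of each length and weight, but forgets which orbit has which weight. Parry asked whether, for a finite abelian group $G$ and a fixed mixing SFT, this count leaves only finitely many $G$-extensions up to conjugacy (see \cite[Question 31.1]{Bopen}).

Boyle and Schmieding \cite{BSext} found an obstruction in algebraic K-theory. Their main theorem asserts that if $G$ is finite and $\NK(\ZG)\ne0$, then \emph{every} mixing $G$-extension of an SFT is eventually conjugate to infinitely many pairwise nonconjugate extensions of that SFT, which for abelian $G$ share its zeta function. Their proof rests on the classification in \cite{BSsse} of the strong shift equivalence classes within the shift equivalence class of a matrix $A$ over $\ZG$. These classes correspond to a quotient $\NK(\ZG)/E(A,\ZG)$. The ``elementary stabilizer'' $E(A,\ZG)$ was at first thought to vanish always, and the corrections appended to \cite{BSext} add its vanishing as a hypothesis. That hypothesis is known to hold in some cases, for instance when $A$ is invertible over $\ZG$.

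We prove the theorem as originally stated, with no hypothesis on the stabilizer (Theorem \ref{main}). We know of no earlier proof in this generality. There are three steps.
\begin{enumerate}
\item Given a nilpotent matrix $N$ with $[I-tN]\neq0$ in $\NK(\ZG)$, we write down a nonnegative matrix $B_r$ for each large $r$. It presents an extension of the given SFT, and its $j$th power is a state splitting of $A^j$ for all large $j$.
\item A shift equivalence has a torsion in $\NK(\ZG)$, which is zero for a strong shift equivalence. The natural shift equivalence from $A^r$ to $B_r^{\,r}$ has torsion $-r[I-tN]$.
\item For large $r$, every shift equivalence from $A^r$ to itself has torsion zero. This is because a substitution $t\mapsto mt$ annihilates $\NK(\ZG)$, and the powers of $A$ are eventually periodic modulo $m^2$.
\end{enumerate}
So each $B_r$ is eventually conjugate to $A$, but for infinitely many $r$ the conjugacy still fails at the $r$th power. This cannot happen within finitely many conjugacy classes.

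Beyond standard symbolic dynamics, we quote only Parry's matrix criterion for conjugacy and textbook facts about $K_1$ and maximal orders. We do not use positive equivalence of polynomial matrices, Perron--Frobenius estimates, the classification of \cite{BSsse}, or the theorems that $\NK(\ZG)$ is torsion and is infinite when nonzero. All of these enter the proof in \cite{BSext}.

Several ideas are borrowed. The plan of adjoining a Verschiebung of $N$, with triangular augmentation, and conjugating the result to a nonnegative matrix is that of \cite{BSext}. Detecting a Verschiebung by taking powers is Farrell's device \cite{Far}. The torsion in (2) is a Whitehead torsion \cite{Mil}, written out in matrices; a related polynomial identity for shift equivalences appears in \cite{Bflow}. Precedents for the fact about $t\mapsto mt$ are noted in the appendix. The new points are the formula \eqref{B} and the vanishing in (3).

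Section \ref{sec:ZG} contains the construction and Section \ref{sec:ZGt} the invariant. They are combined in Section \ref{sec:parry}. The facts about $\NK(\ZG)$ are in Appendix \ref{sec:nk}.

\section{Finite group extensions of SFTs and matrices over $\ZG$}\label{sec:ZG}

Throughout, $G$ is a finite group. A bar denotes the augmentation $\ZG\to\Z$, applied to each entry of a matrix.

{\bf Basic definitions.}
An SFT $(X,\sigma)$ and a continuous $\tau\colon X\to G$ define the \emph{$G$-extension} $T(\xi,g)=(\sigma\xi,g\tau(\xi))$ on $X\times G$. It commutes with the left action of $G$. Conjugacies (or isomorphisms) of extensions are required to be $G$-equivariant. Extensions $T,T'$ are \emph{eventually conjugate} if $T^j$ and $(T')^j$ are conjugate for all large $j$.

A square matrix $A$ over $\Z_+G$ is the adjacency matrix of a graph with edges labeled by $G$. The \emph{weight} of a path is the product of its labels. Taking $\tau(\xi)$ to be the label of the edge $\xi_0$ gives an extension $T_A$ of the edge shift of $\overline A$. Every $G$-extension of an SFT is conjugate to some $T_A$, and $T_A^j$ is conjugate to $T_{A^j}$. Passing to a higher block graph does not change the conjugacy class of $T_A$. Neither does deleting the vertices that lie on no bi-infinite path, which leaves a \emph{nondegenerate} matrix, one with no zero row or column.

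{\bf Mixing.}
Call $A$ \emph{$G$-primitive} if in some power of $A$ every coefficient of every entry is positive. The system $T_A$ is the edge shift of a covering graph whose paths are counted by these coefficients. So a nondegenerate $A$ is $G$-primitive if and only if $T_A$ is mixing. If $A$ is $G$-primitive and $G$ is nontrivial, then every coefficient of every entry of $A^j$ tends to infinity with $j$, because $u=\sum_g g$ satisfies $u^2=|G|u$.

{\bf Conjugacy.}
A \emph{shift equivalence} (SE) $U\colon A\to B$ of lag $\ell\ge1$ is a matrix $U$ for which there is a matrix $V$ with
\begin{equation}\label{SE}
BU=UA,\qquad AV=VB,\qquad VU=A^\ell,\qquad UV=B^\ell .
\end{equation}
It is \emph{over} a semiring if $U$ and $V$ have entries there. A product of shift equivalences is a shift equivalence. Matrices joined by a chain of shift equivalences of lag one are \emph{strong shift equivalent} (SSE). Similar matrices over a ring are SSE, and if $A$ and $B$ are SSE then so are $A^j$ and $B^j$.

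\begin{theorem}[Parry; see {\cite[Prop.~2.7.1]{BSul}}]\label{parry}
For square matrices $A,B$ over $\Z_+G$, the extensions $T_A$ and $T_B$ are conjugate if and only if $A$ and $B$ are SSE over $\Z_+G$.
\end{theorem}

Our left-action convention is that of \cite[Appendix A]{BSext}. For trivial $G$ this is Williams' theorem \cite[Ch.~7]{LM}.

{\bf Periodic data.}
The \emph{periodic data} of an extension record, for each $j$ and each conjugacy class of $G$, the number of $\xi\in\mathrm{Fix}(\sigma^j)$ with $\tau(\xi)\cdots\tau(\sigma^{j-1}\xi)$ in that class. They are conjugacy invariants. For $T_A$ they are found by summing the coefficients of $\tr A^j$ over conjugacy classes. For abelian $G$ they determine the zeta function $\exp\sum_j \tr(A^j)t^j/j=\det(I-tA)^{-1}$.

{\bf The construction.}
Suppose $A$ and $B$ are square matrices and $BJ=JA$, where $J=\left(\begin{smallmatrix}I\\Y\end{smallmatrix}\right)$. Write $B$ in corresponding blocks $B_{ij}$. Then
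\begin{equation}\label{sim}
\begin{pmatrix}I&0\\-Y&I\end{pmatrix}B\begin{pmatrix}I&0\\Y&I\end{pmatrix}
=\begin{pmatrix}A&B_{12}\\0&Q\end{pmatrix},
\qquad Q=B_{22}-YB_{12}.
\end{equation}

\begin{lemma}\label{split}
In this situation, suppose $A$, $B$ and $Y$ are over $\Z_+G$.
\begin{enumerate}
\item If $Q^j=0$, then over $\Z_+G$ the matrices $A,B$ are SE and the matrices $A^j,B^j$ are SSE.
\item If $Q$ is strictly upper triangular for some ordering of its indices, then $A$ and $B$ are SSE over $\Z_+G$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{sim}, $(-Y\ \ I)B=Q(-Y\ \ I)$.

(1) We get $(-Y\ \ I)B^j=0$. Hence $B^j=JS$, where $S$ is the top block row of $B^j$, a matrix over $\Z_+G$. The top block rows of $B^jJ=JA^j$ and $B^{j+1}=JAS$ give $SJ=A^j$ and $SB=AS$.

(2) We use induction on the size of $Q$; if the size is zero, then $B=A$. Let a prime denote deletion of the last row. Since the last row of $Q$ is zero, $B=KB'$, where $K=\left(\begin{smallmatrix}I\\z\end{smallmatrix}\right)$ and $z$ is the last row of $Y$ padded with zeros. So $B$ is SSE over $\Z_+G$ to $\widehat B=B'K$. As $KJ'=J$, we have $\widehat BJ'=B'J=J'A$. Outside its first block column, $\widehat B$ agrees with $B$ with the last row and column deleted. So the matrix in the role of $Q$ for $\widehat B$ is $Q$ with its last row and column deleted, and the induction hypothesis applies.
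\end{proof}

Now suppose $A=A_0+xy$, where $A_0,x,y$ are matrices over $\Z_+G$ of sizes $n\times n$, $n\times k$ and $k\times n$. Put $y_i=yA_0^{\,i}$. For $r\geq2$ and a $k\times k$ matrix $N$ over $\ZG$, define the following matrix of size $n+rk$:
\begin{equation}\label{B}
B(r,N)=\begin{pmatrix}
A_0&x&0&\cdots&0\\
0&y_0x&I&&0\\
\vdots&\vdots&&\ddots&\\
0&y_{r-2}x&0&&I\\
y_r-Ny&\ y_{r-1}x+N\ &0&\cdots&0
\end{pmatrix}.
\end{equation}
Let $Y$ have block rows $y_0,\dots,y_{r-1}$. The identity $y_iA=y_ixy+y_{i+1}$ gives $B(r,N)J=JA$, the two terms $Ny$ in the last row cancelling. So \eqref{sim} holds, with
\begin{equation}\label{Q}
Q=\begin{pmatrix}0&I&&\\ \vdots&&\ddots&\\ 0&&&I\\ N&0&\cdots&0\end{pmatrix},
\qquad Q^r=\underbrace{N\oplus\cdots\oplus N}_{r}.
\end{equation}
In particular, $B(r,0)$ is SSE over $\Z_+G$ to $A$, by Lemma \ref{split}(2). We use this special case to make room for a general $N$.

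\begin{lemma}\label{room}
Let $G$ be nontrivial and $k\geq1$. Every $G$-primitive matrix is SSE over $\Z_+G$ to a matrix $A_0+xy$ in which $A_0$ is $G$-primitive, $x$ has $k$ columns, $y$ has $k$ rows, and these columns and rows are nonzero vectors over $\Z_+G$.
\end{lemma}

\begin{proof}
Fix a vertex. The number of loops of length $s$ at this vertex tends to infinity with $s$. So there are two distinct first-return loops $a,b$, and for some $s$ there are more than $k|G|$ loops $w$ of length $s$. Put $v=a^{s+1}$. Loops factor uniquely into first-return loops, and $w$ has at most $s$ factors. Therefore $v$ occurs in $vbwbv$ only at the two ends.

Pass to the higher block graph whose vertices are the paths of length $|v|$, and let $A$ be its matrix. The words $vbwbv$ give more than $k|G|$ first-return loops at the vertex $v$, all of one length $r$. More than $k$ of them have the same weight $g$. Form $B(r,0)$ from $A$, taking $x$ to be column $v$ of $A$ and $y$ the unit row vector at $v$. Its entry $y_{r-1}x$ is the sum of the weights of the first-return loops of length $r$ at $v$. So the graph of $B(r,0)$ has more than $k$ parallel edges labeled $g$, say from $i$ to $j$, and by \eqref{B} they lie on a cycle.

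Delete the vertices that lie on no bi-infinite path. The remaining matrix $A_1$ presents the original mixing extension, so it is $G$-primitive and SSE over $\Z_+G$ to the original matrix. Now choose new $x$ and $y$: each of the $k$ columns of $x$ is $g$ times the unit vector at $i$, and each of the $k$ rows of $y$ is the unit vector at $j$. Then $A_0=A_1-xy$ has positive coefficients exactly where $A_1$ does, so it is $G$-primitive.
\end{proof}

\section{Shift equivalence and matrices over $\ZG[t]$}\label{sec:ZGt}

In this section shift equivalences are over $\ZG$, and $P_A=I-tA$. Brackets denote classes in $K_1(\ZG[t])$, written additively (see Appendix \ref{sec:nk}).

{\bf Torsion.}
\begin{definition}
A \emph{completion} of a shift equivalence $U\colon A\to B$ is a matrix over $\ZG[t]$ of the form
\[
\Theta=\begin{pmatrix}P_A&p\\U&q\end{pmatrix},\qquad\text{with }\ P_Bq-Up=I .
\]
\end{definition}

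\begin{lemma}\label{torsion}
Completions of $U$ exist and are invertible. They all have the same class $\omega(U)$, and it lies in $\NK(\ZG)$. Moreover:
\begin{enumerate}
\item If $U$ has lag one, then $\omega(U)=0$.
\item For $U\colon A\to B$ and $U'\colon B\to C$, we have $\omega(U'U)=\omega(U')+\omega(U)$.
\item If $Q$ is nilpotent, then $\left(\begin{smallmatrix}I\\0\end{smallmatrix}\right)\colon A\to\left(\begin{smallmatrix}A&Z\\0&Q\end{smallmatrix}\right)$ is a shift equivalence, with $\omega=-[I-tQ]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $V,\ell$ as in \eqref{SE}, and put $\Sigma_A=\sum_{0\le i<\ell}t^iA^i$. Direct multiplication shows that
\[
\Theta_0=\begin{pmatrix}P_A&-t^\ell V\\U&\Sigma_B\end{pmatrix}
\quad\text{has inverse}\quad
\begin{pmatrix}\Sigma_A&t^\ell V\\-U&P_B\end{pmatrix}.
\]
In particular $\Theta_0$ is a completion. It is block unitriangular at $t=0$, so $[\Theta_0]\in\NK(\ZG)$. For any completion $\Theta$ we have $\Theta_0^{-1}\Theta=\left(\begin{smallmatrix}I&*\\0&I\end{smallmatrix}\right)$, so $\Theta$ is invertible and $[\Theta]=[\Theta_0]$.

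(1) Here $\Theta_0=\left(\begin{smallmatrix}I&-tV\\0&I\end{smallmatrix}\right)\left(\begin{smallmatrix}I&0\\U&I\end{smallmatrix}\right)$.

(2) Let $\Theta,\Theta'$ be completions of $U,U'$. In $(I\oplus\Theta')(\Theta\oplus I)$, subtract $U$ times the first block row from the second. Then subtract the second block column times $p'$ from the third:
\[
\begin{pmatrix}P_A&p&0\\P_BU&P_Bq&p'\\U'U&U'q&q'\end{pmatrix}
\ \longrightarrow\
\begin{pmatrix}P_A&p&-pp'\\0&I&0\\U'U&U'q&q'-U'qp'\end{pmatrix}.
\]
The result has the same class as the matrix formed by its four corner blocks. That matrix is a completion of $U'U$, because
\[
P_C(q'-U'qp')+U'Upp'=P_Cq'-U'(P_Bq-Up)p'=I .
\]

(3) If $Q^\ell=0$, then \eqref{SE} holds with $V$ the top block row of $\left(\begin{smallmatrix}A&Z\\0&Q\end{smallmatrix}\right)^\ell$. With $W=(I-tQ)^{-1}$, a completion is
\[
\begin{pmatrix}P_A&-I&-tZW\\I&0&0\\0&0&W\end{pmatrix}.
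\]
Its class is $[W]$, since $\left(\begin{smallmatrix}P_A&-I\\I&0\end{smallmatrix}\right)=\left(\begin{smallmatrix}I&P_A\\0&I\end{smallmatrix}\right)\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$ has class zero.
\end{proof}

{\bf High powers.}
\begin{proposition}\label{powers}
For every square matrix $A$ over $\ZG$ there is an $r_0$ with the following property. If $r\ge r_0$, $Q$ is nilpotent, and $\left(\begin{smallmatrix}A^r&Z\\0&Q\end{smallmatrix}\right)$ is SSE over $\ZG$ to $A^r$, then $[I-tQ]=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{dilate}, there is an $m\geq1$ such that $t\mapsto mt$ annihilates $\NK(\ZG)$. The ring $\ZG/m^2\ZG$ is finite, so there are $r_0,d\geq1$ with $A^{r+d}\equiv A^r\pmod{m^2}$ for all $r\ge r_0$. Fix such an $r$ and put $C=A^r$.

Compose the shift equivalence of Lemma \ref{torsion}(3) with the given strong shift equivalence. By Lemma \ref{torsion}, this gives $U\colon C\to C$ with $\omega(U)=-[I-tQ]$. We show that $\omega(U)=0$.

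Take $V,\ell$ as in \eqref{SE}, so that $C,U,V$ commute and $UV=C^\ell$. Choose $s>\ell$ with $s\equiv1\pmod d$. Then
\[
C-C^s=m^2D
\]
for a matrix $D$ over $\ZG$. Since $\ZG$ is torsion free, $C,U,V,D$ generate a commutative ring. Put $F=mD$. In this ring $C$ divides $F^2=(C-C^s)D$, so $U$ divides $F^{2\ell}$. Thus $U$ is also a shift equivalence $F\to F$. Let $\Theta(t)$ be a completion of the latter. Then $[\Theta(mt)]=0$ by the choice of $m$, and
\[
\Theta(mt)=\begin{pmatrix}I-mtF&p\\U&q\end{pmatrix},\qquad (I-mtF)q-Up=I,
\]
for some $p,q$ over $\ZG[t]$. Now
\[
I-mtF=P_C+tC^s=P_C+UH,\qquad\text{where } H=tC^{s-\ell}V .
\]
Subtracting $H$ times the second block row of $\Theta(mt)$ from the first gives $\left(\begin{smallmatrix}P_C&p-Hq\\U&q\end{smallmatrix}\right)$. This matrix has class zero. It is a completion of $U\colon C\to C$, because $P_Cq-U(p-Hq)=I$.
\end{proof}

\section{Parry's question and strong shift equivalence over $\ZG$}\label{sec:parry}

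The next two statements contain Theorems 5.1 and 5.2 of \cite{BSext} (numbered as in the arXiv version) in their original form.

\begin{theorem}\label{main}
Suppose $G$ is a finite group with $\NK(\ZG)\neq0$, and $T$ is a mixing $G$-extension of a mixing shift of finite type $(X,\sigma)$. Then $(X,\sigma)$ has infinitely many pairwise nonconjugate $G$-extensions, each eventually conjugate to $T$ and with the same periodic data as $T$. In particular, for abelian $G$ they all have the zeta function of $T$.
\end{theorem}

We deduce it from its matrix form.

\begin{theorem}\label{matrix}
Suppose $G$ is a finite group with $\NK(\ZG)\neq0$, and $A$ is $G$-primitive. Then there are infinitely many $G$-primitive matrices $B$, no two SSE over $\ZG$, each satisfying the following.
\begin{enumerate}
\item $B$ is SE over $\Z_+G$ to $A$, and $T_B$ is eventually conjugate to $T_A$.
\item $\overline B$ is SSE over $\Z_+$ to $\overline A$.
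\item $T_B$ and $T_A$ have the same periodic data. In particular, if $G$ is abelian then $\det(I-tB)=\det(I-tA)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Choose a $k\times k$ matrix $N$ over $\ZG$ with $N^\nu=0$ for some $\nu$ and $[I-tN]\neq0$. The kernels of the powers of $\overline N$ form a flag of direct summands of $\Z^k$. So after conjugating $N$ by an element of $\GL_k(\Z)$, we may assume $\overline N$ is strictly upper triangular. The group $G$ is nontrivial because $\NK(\Z)=0$. The conclusions are unaffected by replacing $A$ with a matrix SSE to it over $\Z_+G$, so we may assume $A=A_0+xy$ as in Lemma \ref{room}.

Let $B_r=B(r,N)$, and let $Q_r$ be the matrix \eqref{Q}. Every coefficient of every entry of $y_r$ and of $y_{r-1}x$ tends to infinity with $r$. So for large $r$ the matrix $B_r$ is over $\Z_+G$ and nondegenerate. We consider only such $r$.

Since $Q_r^{\,\nu r}=0$, Lemma \ref{split}(1) shows that $B_r$ is SE over $\Z_+G$ to $A$, and that
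\begin{equation}\label{agree}
B_r^{\,j}\text{ is SSE over $\Z_+G$ to }A^j\quad\text{for all } j\geq\nu r .
\end{equation}
With Theorem \ref{parry} this gives (1). It also shows that $T_{B_r}$ is mixing, so $B_r$ is $G$-primitive.

Write $(\alpha,i)$ for the $\alpha$th index in the $i$th block of $Q_r$. In the lexicographic order, $\overline{Q_r}$ is strictly upper triangular. So Lemma \ref{split}(2), applied to the augmented matrices and the trivial group, gives (2).

For a complex representation $\rho$ of $G$, the matrix $\rho(Q_r)$ is nilpotent, so $\tr\rho(B_r)^j=\tr\rho(A)^j$ for all $j\geq1$ by \eqref{sim}. Characters span the class functions, and (3) follows.

It remains to distinguish the $B_r$. By \eqref{sim} and \eqref{Q}, the matrix $B_r^{\,r}$ is similar over $\ZG$ to $\left(\begin{smallmatrix}A^r&*\\0&Q_r^{\,r}\end{smallmatrix}\right)$, and $[I-tQ_r^{\,r}]=r[I-tN]$. The class $r[I-tN]$ cannot vanish for two consecutive values of $r$. So by Proposition \ref{powers}, there are arbitrarily large $r$ for which
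\begin{equation}\label{differ}
B_r^{\,r}\text{ is not SSE over $\ZG$ to }A^r .
\end{equation}
Choose such values $r_1<r_2<\cdots$ with $r_{i+1}\ge\nu r_i$. If $h<i$ and $j=r_i$, then $B_{r_h}^{\,j}$ is SSE over $\ZG$ to $A^j$ by \eqref{agree}, while $B_{r_i}^{\,j}$ is not, by \eqref{differ}. Hence $B_{r_h}$ and $B_{r_i}$ are not SSE over $\ZG$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Present $T$ by a $G$-primitive matrix $A$, and take the matrices $B$ of Theorem \ref{matrix}. By (2), the edge shift of $\overline B$ is conjugate to $(X,\sigma)$. Pulling back the skewing function along a conjugacy realizes $T_B$ as an extension of $(X,\sigma)$. These extensions are pairwise nonconjugate by Theorem \ref{parry}. The remaining claims are (1) and (3).
\end{proof}

\begin{remark}\label{stab}
By \cite{BSsse}, the map $[I-tN]\mapsto A\oplus N$ identifies the quotient $\NK(\ZG)/E(A,\ZG)$ with the set of SSE classes in the SE class of $A$. In that language, Proposition \ref{powers} says that $E(A^r,\ZG)=0$ for all large $r$.
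\end{remark}

\section{Open problems}

The proof avoids the stabilizer of $A$ without computing it. The following is a case of the Elementary Stabilizer Problem of \cite{BSsse}.

\begin{question}
For $G$ finite and $A$ square over $\ZG$, is $E(A,\ZG)$ always finite?
\end{question}

The torsion $\omega$ gives no information when $\NK(\ZG)=0$.

\begin{question}
Does the conclusion of Theorem \ref{main} hold for some nontrivial $G$ with $\NK(\ZG)=0$, such as $G=\Z/2$?
\end{question}

\appendix
\section{The group $\NK(\ZG)$}\label{sec:nk}

For a ring $R$, the group $K_1(R)$ is $\GL(R)/\El(R)$, where $\El(R)$ is generated by the basic elementary matrices $e_{ij}(a)$. The group $\NK(R)$ is the kernel of the map $K_1(R[t])\to K_1(R)$ given by $t\mapsto0$. For example, $\NK(\Z[\Z/4])\ne0$ \cite{Wei09}. We use the following classical facts; for the first three see \cite[Ch.~III]{Kbook}.
\begin{enumerate}
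\item (Whitehead) $\El(R)$ is the commutator subgroup of $\GL(R)$. It contains the block unitriangular matrices and $\left(\begin{smallmatrix}0&-I\\I&0\end{smallmatrix}\right)$.
\item (Higman) Every element of $\NK(R)$ is $[I-tN]$ for some nilpotent matrix $N$ over $R$.
\item (Bass--Heller--Swan) If $R$ is regular Noetherian, then $\NK(R)=0$.
\item $\ZG$ is contained in a maximal order $\Gamma$ of $\mathbb QG$, and $\Gamma$ is hereditary \cite[(10.4), (21.4)]{Rei}. In particular $\Gamma$ is regular Noetherian.
\end{enumerate}

We claim no novelty for the next result. Its proof is a dilation and commutator argument of the kind used by Suslin \cite{Sus}. For related results on exponents of Nil groups, see \cite{CP}.

\begin{proposition}\label{dilate}
There is an integer $m\geq1$ such that $[M(mt)]=0$ for every $[M(t)]\in\NK(\ZG)$.
\end{proposition}

\begin{proof}
Take $\Gamma$ as in (4) and an integer $c\geq1$ with $c\Gamma\subset\ZG$. Put $m=c^2$. Since $M(0)\in\El(\ZG)$, we may assume $M(0)=I$. By (3), $M(t)$ is a product of basic elementary matrices over $\Gamma[t]$. Write each factor as $e_{ij}(tf(t))\,e_{ij}(\gamma)$ with $\gamma\in\Gamma$, and move the constant factors to the right, where their product is $M(0)=I$. This expresses $M(t)$ as a product of matrices $Ee_{ij}(tf(t))E^{-1}$ with $E\in\GL(\Gamma)$ and $f\in\Gamma[t]$.

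After the substitution $t\mapsto mt$, such a matrix is the commutator of
\[
Ee_{ih}\big(c\,tf(mt)\big)E^{-1}\qquad\text{and}\qquad Ee_{hj}(c)E^{-1},
\]
for any index $h\ne i,j$. These two matrices and their inverses are congruent to $I$ modulo $c\Gamma[t]$, so they lie in $\GL(\ZG[t])$. Hence $M(mt)$ is a product of commutators in $\GL(\ZG[t])$.
\end{proof}

\end{document}
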